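\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[cmtip,all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mmod}{/\!\!/}
\newcommand{\prolim}[1]{\text{``}\lim_{#1}\text{''}\,}
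\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Pro-descent for blow-ups via infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kerz, Strunk and Tamme on pro-descent in algebraic $K$-theory for abstract blow-ups of noetherian schemes. It rests on the localization theorem and on the compatibility of $K$-theory with infinite products. It uses no derived schemes, no flattening and no earlier excision theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider a proper morphism $f\colon \tilde X\to X$ of noetherian schemes which is an isomorphism away from a closed subscheme $Y\subseteq X$. Together with $E=\tilde X\times_X Y$ these data form an \emph{abstract blow-up square}
\begin{equation}\label{eq:abs}
\begin{split}
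\xymatrix{
\tilde X \ar[d]_f & E \ar[l]\ar[d]\\
X & Y. \ar[l]
}
\end{split}
\end{equation}
Thomason \cite{Tho} showed that $K$-theory takes this square to a homotopy cartesian one if $Y$ is regularly immersed and $f$ is its blow-up. For general squares this fails, even when $f$ is finite. The remedy is to use all the subschemes $Y_n\subseteq X$ and $E_n\subseteq \tilde X$ cut out by the $n$-th power of the ideal of $Y$. The purpose of this note is to give a simple proof of the following result \cite[Thm.~A]{KST}.

\begin{introthm}[Kerz--Strunk--Tamme]\label{thm:main}
Every abstract blow-up square \eqref{eq:abs} induces a homotopy cartesian square of non-connective $K$-theory pro-spectra
\[
\xymatrix{
K(X)\ar[r]\ar[d] & \prolim{n}K(Y_n)\ar[d]\\
K(\tilde X)\ar[r] & \prolim{n}K(E_n).
}
\]
That is, $\prolim{n}K_i(X,Y_n)\to\prolim{n}K_i(\tilde X,E_n)$ is an isomorphism of pro-groups for every $i\in\Z$.
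\end{introthm}

In \cite[Sec.~6]{KST} this theorem is used to prove Weibel's conjecture on negative $K$-groups and to reprove cdh-descent for homotopy $K$-theory.

For finite $f$, Theorem~\ref{thm:main} follows from the pro-excision theorem of Geisser--Hesselholt \cite{GH} and Morrow \cite{Mor18}. Morrow \cite{Mor16} also treated varieties for which a strong form of resolution of singularities is available. The general proof in \cite{KST} has three ingredients: Raynaud--Gruson flattening, an extension of Thomason's theorem to derived blow-ups, and pro-excision for simplicial rings, obtained from the homology of general linear monoids. Land and Tamme \cite{LT} later deduced the third ingredient from their theorem on pullbacks of ring spectra. Kelly, Saito and Tamme \cite{KeST} simplified the treatment of finite morphisms and, following Antieau, that of derived blow-ups. Their proof still proceeds by reduction to these two cases inside derived algebraic geometry.

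We instead deduce Theorem~\ref{thm:main} from a single statement about additive categories. For a category $\sA$ which is linear over a commutative ring containing an element $a$, let $\sA/a^n$ be the category with the same objects and with morphism modules reduced modulo $a^n$.

\begin{introthm}\label{thm:exc}
Let $A$ be a commutative ring, let $a\in A$, and let $\Phi\colon\sA\to\sB$ be an $A$-linear functor of small $A$-linear additive categories. Suppose that one integer $N\ge 0$ has the following three properties.
\begin{itemize}
\item[(a)] Any morphism of $\sA$ or $\sB$ killed by a power of $a$ is killed by $a^N$.
\item[(b)] For all $P,P'\in\sA$, the kernel and the cokernel of $\sA(P,P')\to\sB(\Phi P,\Phi P')$ are killed by $a^N$.
\item[(c)] For all $Q\in\sB$, the morphism $a^N\id_Q$ factors through $\Phi P$ for some $P\in\sA$.
\end{itemize}
Then $\prolim{n}K_i(\sA,\sA/a^n)\to\prolim{n}K_i(\sB,\sB/a^n)$ is an isomorphism for every $i\in\Z$.
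\end{introthm}

Besides localization, Zariski descent and compatibility with filtered colimits, the only fact about $K$-theory that we need is that it commutes with infinite products of additive categories. This goes back to Carlsson \cite{Car}, and Kasprowski and Winges \cite{KW} have given an elementary proof. From geometry we need only standard facts about coherent sheaves on the projective line. On the other hand, our argument is less general than that of \cite{KeST}, which also covers derived schemes and other localizing invariants.

Several of the ideas we combine are classical. Detecting pro-isomorphisms of towers by means of infinite products is a device of E.~M.~Brown and Grossman, see \cite{Gro}. Lemma~\ref{lem:karoubi} is a form of Karoubi's theorem on analytic isomorphisms \cite{Kar}. Proposition~\ref{prop:tilt} is an easy case of the tilting theory of Beilinson and Van den Bergh, see \cite[Sec.~3.2]{VdB}. Lemma~\ref{lem:chow} follows the usual proof of Chow's lemma \cite[5.6.1]{EGA}. The view that pro-descent concerns an invariant of a generic fibre is explained in \cite{MorH}. A related approach, through nuclear modules, was proposed by Clausen and Scholze; see the introduction of \cite{KeST}, and Efimov's computation \cite{Efi} of the $K$-theory of nuclear modules, in which infinite products also play a role. We use none of that theory.

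\subsection*{Overview}
The proof has three steps.
\begin{itemize}
\item[\it Step 1.] We encode the tower $K(\sA,\sA/a^n)$ in one spectrum $K(\sA^\sharp,\sA^\sharp/\fm)$. Here $\sA^\sharp$ is the category of sequences in $\sA$, taken up to finitely many terms, and $\fm$ is the ideal of sequences of morphisms which tend to zero $a$-adically. The point is that $a$ acts bijectively on $\fm$. By the localization theorem, inverting $a$ therefore does not change this spectrum. But after inverting $a$ the categories $\sA^\sharp$ and $\sB^\sharp$ are Morita equivalent, and so are their quotients. This gives Theorem~\ref{thm:exc}.
\item[\it Step 2.] Every closed subscheme of $\P^1_A$ has the same $K$-theory as the additive category generated by $\sO$ and $\sO(1)$. So Theorem~\ref{thm:exc} gives Theorem~\ref{thm:main} if $Y=V(a)$ and $\tilde X\subseteq X\times\P^1$, and then by iteration if $Y=V(a)$ and $\tilde X\subseteq X\times(\P^1)^r$.
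\item[\it Step 3.] For affine $X$, noetherian induction allows us to replace $Y$ by any $V(a)$ containing it with $a$ not nilpotent. For a suitable $a$, Chow's lemma reduces the problem to Step~2.
\end{itemize}
Sections~\ref{sec:add} and~\ref{sec:line} contain the preparations on $K$-theory and on the projective line. Theorem~\ref{thm:exc} is proved in Section~\ref{sec:exc} and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\subsection*{Notation}
$K$-theory is always non-connective, and $K(-,-)$ denotes the fibre of the evident map of $K$-theory spectra. Towers are indexed by the integers $n\ge1$. A tower $(M_n)$ of abelian groups is \emph{pro-zero} if for each $m$ some transition map $M_n\to M_m$ vanishes. A tower of spectra is pro-zero if each of its towers of homotopy groups is. If two terms of a fibre sequence of towers are pro-zero, then so is the third. A map of towers of spectra is a \emph{pro-equivalence} if its fibre is pro-zero, or equivalently if it induces isomorphisms on all homotopy pro-groups.

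Unadorned products of schemes, $\A^r$ and $\P^1$ are over $\Z$. The locus where a function $a$ is invertible is denoted by $D(a)$.

\section{Additive categories and \texorpdfstring{$K$}{K}-theory}\label{sec:add}

\subsection{Recollections}
For a small additive category $\sA$, let $\Db(\sA)$ be the stable $\infty$-category of bounded complexes in $\sA$ up to chain homotopy. Its mapping spectra are given by the usual Hom-complexes. We set $K(\sA)=K(\Db(\sA))$; this is the $K$-theory of $\sA$ with its split exact structure. For a noetherian scheme we set $K(X)=K(\Perf(X))$.

We call a functor a \emph{Morita equivalence} if it is fully faithful and every object of its target is a retract of an object in its image. If $\sA\to\sB$ is a Morita equivalence of additive categories, then so is $\Db(\sA)\to\Db(\sB)$.

The following is the complete list of results on $K$-theory that enter the proofs of Theorems~\ref{thm:main} and~\ref{thm:exc}.
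\begin{itemize}
\item[(K1)] $K$-theory inverts Morita equivalences. For a full stable subcategory $\sT$ of a small stable $\infty$-category $\sD$, the sequence $K(\sT)\to K(\sD)\to K(\sD/\sT)$ is a fibre sequence \cite{Sch}, \cite[Sec.~9]{BGT}.
\item[(K2)] $K$-theory commutes with filtered colimits of additive categories \cite{Sch}, \cite[Sec.~9]{BGT}.
\item[(K3)] For a family $(\sA_k)$ of small additive categories, the canonical map $K(\prod_k\sA_k)\to\prod_kK(\sA_k)$ is an equivalence \cite[Thm.~1.2]{KW}.
\item[(K4)] For open subschemes $U,V$ of a noetherian scheme there is a natural fibre sequence $K(U\cup V)\to K(U)\oplus K(V)\to K(U\cap V)$ \cite[Thm.~8.1]{TT}.
\end{itemize}
Property (K3) is the reason for working with additive categories. Its analog for rings is false already for $K_0$.

\subsection{Inverting an element}
Let $A$ be a commutative ring, $a\in A$, and $\sC$ a small $A$-linear additive category. The category $\sC[a^{-1}]$ has the same objects as $\sC$ and the morphism modules $\sC(P,Q)[a^{-1}]$. An \emph{ideal} $\fm$ of $\sC$ is a family of submodules $\fm(P,Q)\subseteq\sC(P,Q)$ stable under composition on both sides. The quotient $\sC/\fm$ again has the same objects as $\sC$.

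\begin{lem}\label{lem:karoubi}
If $a$ acts bijectively on all the modules $\fm(P,Q)$, then
\[
K(\sC,\sC/\fm)\to K\bigl(\sC[a^{-1}],(\sC/\fm)[a^{-1}]\bigr)
\]
is an equivalence.
\end{lem}

\begin{proof}
Write $C\mmod a$ for the cone of $a$ on a complex $C$. Let $\sT(\sC)\subseteq\Db(\sC)$ be the smallest full stable subcategory containing $P\mmod a$ for all $P\in\sC$. We first check that
\begin{equation}\label{eq:quot}
\Db(\sC)/\sT(\sC)\simeq\Db(\sC[a^{-1}]).
\end{equation}
By induction on the length of $C$, every $C\mmod a$ lies in $\sT(\sC)$, so $a$ acts invertibly on the quotient. In the homotopy category each object of $\sT(\sC)$ is killed by a power of $a$, since this holds for $P\mmod a$ and passes to cones. Hence if $s\colon C'\to C$ has its cone in $\sT(\sC)$, then some $a^n\id_C$ factors through $s$. By the calculus of fractions, the morphisms from $C$ to $D$ in the homotopy category of the quotient are thus given by $\Hom(C,D)[a^{-1}]$. As the complexes are bounded, the same formula holds in $\Db(\sC[a^{-1}])$. So the natural functor in \eqref{eq:quot} is fully faithful. Its image contains $\sC[a^{-1}]$, so it is an equivalence.

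By (K1) and \eqref{eq:quot}, applied to $\sC$ and to $\sC/\fm$, it remains to see that $\sT(\sC)\to\sT(\sC/\fm)$ is an equivalence. This functor hits the generators. On the Hom-complex from $P\mmod a$ to $Q\mmod a$ it induces a surjection, whose kernel is the total complex of a square with all vertices $\fm(P,Q)$ and all edges $\pm a$. This kernel is acyclic by hypothesis. So the functor is fully faithful on generators, and the claim follows.
\end{proof}

\section{Subschemes of the projective line}\label{sec:line}

In this section $A$ is a noetherian ring and $T\subseteq\P^1_A$ is an arbitrary closed subscheme. Let $\sB(T)$ be the $A$-linear additive category with one object $\sO_T^p\oplus\sO_T(1)^q$ for each pair of integers $p,q\ge0$, and with all $\sO_T$-linear maps as morphisms.

\begin{lem}\label{lem:vanish}
Let $\sF$ be a coherent quotient of a finite sum of sheaves $\sO_T(j)$ with $j\ge-1$. Then $H^i(T,\sF)=0$ for $i>0$.
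\end{lem}

\begin{proof}
Since $\P^1_A$ is separated and covered by two affine opens, its quasi-coherent cohomology vanishes in degrees $\ge2$. In particular $H^1$ is right exact. Now use that $H^1(\P^1_A,\sO(j))=0$ for $j\ge-1$.
\end{proof}

\begin{prop}\label{prop:tilt}
The functor $\Db(\sB(T))\to\Perf(T)$ is a Morita equivalence. Thus $K(\sB(T))\simeq K(T)$, naturally in $T$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:vanish} there are no higher Ext-groups between objects of $\sB(T)$, so the functor is fully faithful. The Koszul sequences
\[
0\to\sO(j-1)\to\sO(j)^2\to\sO(j+1)\to0
\]
on $\P^1_A$ are locally split and hence stay exact on $T$. So the essential image contains $\sO_T(j)$ for all $j\in\Z$. Finally, the powers of an ample line bundle generate $\Perf(T)$ under shifts, cones and retracts \cite[Ex.~1.10, Thm.~2.1]{Nee}.
\end{proof}

For $a\in A$ let $T/a^n\subseteq T$ be the closed subscheme defined by $a^n$.

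\begin{lem}\label{lem:thick}
\mbox{}
\begin{itemize}
\item[(i)] There is an $N$ such that every morphism of $\sB(T)$ killed by a power of $a$ is killed by $a^N$.
\item[(ii)] The maps $K(\sB(T)/a^n)\to K(\sB(T/a^n))$ form a pro-equivalence.
\end{itemize}
\end{lem}

\begin{proof}
As $T$ is noetherian, some $a^N$ kills all the $a$-power torsion in $\sO_T$, and hence in every vector bundle on $T$. This gives (i).

For $P,Q\in\sB(T)$, the sheaf $\sH=\mathcal{H}om(P,Q)$ is a finite sum of sheaves $\sO_T(j)$ with $|j|\le1$. Since $a^n\sH$ is a quotient of $\sH$, Lemma~\ref{lem:vanish} gives $H^1(a^n\sH)=0$. Hence $\sB(T/a^n)$ is the quotient of $\sB(T)$ by the ideal formed by the modules $H^0(a^n\sH)$, whereas $\sB(T)/a^n$ is its quotient by the modules $a^nH^0(\sH)$. By the choice of $N$ the map $a^n\colon a^N\sH\to a^{n+N}\sH$ is an isomorphism, so
\[
H^0(a^{n+N}\sH)=a^nH^0(a^N\sH)\subseteq a^nH^0(\sH)\subseteq H^0(a^n\sH).
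\]
As $N$ is independent of $P$ and $Q$, the two towers of categories are isomorphic as pro-objects. This gives (ii).
\end{proof}

\section{Pro-excision for additive categories}\label{sec:exc}

\subsection{Towers and products}
Let $\Lambda$ be the set of sequences $\nu=(\nu_k)_{k\ge1}$ of non-negative integers which tend to infinity. Let $M=(M_n)$ be a tower of abelian groups, of spectra or of small additive categories, and put $M_0=0$. If $\mu\le\nu$ termwise, the transition maps of $M$ give a map $\prod_kM_{\nu_k}\to\prod_kM_{\mu_k}$. We define
\[
M^\sharp=\colim_{\nu\in\Lambda}\ \prod_{k\ge1}M_{\nu_k}.
\]
This colimit is filtered, because $\Lambda$ is closed under the termwise minimum of two sequences. Consequently, on towers of spectra $(-)^\sharp$ commutes with fibres and with homotopy groups. For a tower $\sC=(\sC_n)$ of additive categories, (K2) and (K3) give a natural equivalence
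\begin{equation}\label{eq:sharp}
K(\sC^\sharp)\simeq K(\sC)^\sharp .
\end{equation}

\begin{lem}\label{lem:detect}
A map $F\to G$ of towers of spectra is a pro-equivalence if $F^\sharp\to G^\sharp$ is an equivalence.
\end{lem}

\begin{proof}
Passing to the homotopy groups of the fibre, we must show that a tower $M$ of abelian groups with $M^\sharp=0$ is pro-zero. If it is not, there are an index $m$ and elements $x_k\in M_k$, for all $k\ge m$, with non-zero image in $M_m$. Put $x_k=0$ for $k<m$. Then $(x_k)\in\prod_kM_k$ defines an element of $M^\sharp$. Let $\mu\in\Lambda$ satisfy $\mu_k\le k$ for all $k$. For large $k$ we have $\mu_k\ge m$, so $x_k$ has non-zero image in $M_{\mu_k}$. Thus our element of $M^\sharp$ is non-zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exc}}
Regard $\sA$ as a constant tower. An object of $\sA^\sharp$ is a sequence $P=(P_k)$ of objects of $\sA$, up to changing finitely many terms, and
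\[
\sA^\sharp(P,Q)=\prod_k\sA(P_k,Q_k)\Big/\bigoplus_k\sA(P_k,Q_k).
\]
Let $\bar\sA$ be the result of applying $(-)^\sharp$ to the tower $(\sA/a^n)$. The functor $\sA^\sharp\to\bar\sA$ is full and bijective on objects. It identifies $\bar\sA$ with $\sA^\sharp/\fm$, where $\fm(P,Q)$ consists of the classes of the sequences
\[
(a^{\nu_k}y_k)_k\qquad\text{with }\nu\in\Lambda\text{ and }y_k\in\sA(P_k,Q_k).
\]
We use the same notation for $\sB$. Consider the commutative square
\begin{equation}\label{eq:key}
\begin{split}
\xymatrix{
K(\sA^\sharp,\bar\sA)\ar[r]\ar[d] & K(\sA^\sharp[a^{-1}],\bar\sA[a^{-1}])\ar[d]\\
K(\sB^\sharp,\bar\sB)\ar[r] & K(\sB^\sharp[a^{-1}],\bar\sB[a^{-1}]).
}
\end{split}
\end{equation}
By \eqref{eq:sharp}, its left vertical map is obtained by applying $(-)^\sharp$ to the map of towers $K(\sA,\sA/a^n)\to K(\sB,\sB/a^n)$. In view of Lemma~\ref{lem:detect} it suffices to prove that the other three maps are equivalences.

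\smallskip
\noindent{\it The horizontal maps.}
By Lemma~\ref{lem:karoubi} we have to show that $a$ acts bijectively on $\fm$. Let $x$ be the class of $(a^{\nu_k}y_k)$. The morphisms $a^{\nu_k-1}y_k$ are defined for almost all $k$ and give an element $x'$ of $\fm$ with $ax'=x$. If $ax=0$, then almost all $y_k$ are killed by a power of $a$, hence by $a^N$ according to (a). Since $\nu_k\ge N$ for almost all $k$, we get $x=0$. The same argument applies to $\sB$.

\smallskip
\noindent{\it The right vertical map.}
Call an $A$-linear functor an \emph{$N$-isogeny} if it satisfies (b) and (c). Such a functor becomes a Morita equivalence after inverting $a$. For fixed $N$, products and filtered colimits of $N$-isogenies are again $N$-isogenies. Indeed, (b) is preserved because these operations are exact on $A$-modules, and the factorizations in (c) can be chosen in each factor, respectively at some stage of the colimit. In particular $\sA^\sharp\to\sB^\sharp$ is an $N$-isogeny.

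Next, $\sA/a^n\to\sB/a^n$ is a $2N$-isogeny for every $n$. Only the condition on kernels needs an argument. Suppose that $\Phi(x)=a^ny$, and choose $z$ with $\Phi(z)=a^Ny$. Then $\Phi(a^Nx-a^nz)=0$, so $a^{2N}x=a^{n+N}z$, which vanishes modulo $a^n$. It follows that $\bar\sA\to\bar\sB$ is a $2N$-isogeny.

Hence $\sA^\sharp[a^{-1}]\to\sB^\sharp[a^{-1}]$ and $\bar\sA[a^{-1}]\to\bar\sB[a^{-1}]$ are Morita equivalences, and the right vertical map of \eqref{eq:key} is an equivalence by (K1). \qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Formal properties of descent}
Let $f\colon X'\to X$ be a morphism of noetherian schemes and $I\subseteq\sO_X$ a coherent ideal. We say that $f$ \emph{satisfies descent along $I$} if
\[
K(X,V(I^n))\to K(X',V(I^n\sO_{X'}))
\]
is a pro-equivalence. For morphisms between schemes over $X$, descent along $I$ refers to the ideal generated by $I$.

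\begin{lem}\label{lem:formal}
\mbox{}
\begin{itemize}
\item[(i)] Let $g\colon X''\to X'$ be a second morphism of noetherian schemes. If two of $f$, $g$ and $fg$ satisfy descent along $I$, then so does the third.
\item[(ii)] If the base change of $f$ to every affine open of $X$ satisfies descent along $I$, then so does $f$.
\item[(iii)] Let $X=\Spec A$ and $a\in I$. Suppose that $f$ satisfies descent along $(a)$, and that for every $m\ge1$ the base change of $f$ to $A/a^m$ satisfies descent along $I$. Then $f$ satisfies descent along $I$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is clear. Part (ii) is the usual Mayer--Vietoris argument, compare \cite[Lem.~5.1]{KST}. By (K4), if descent holds over opens $U$, $V$ and $U\cap V$, then it holds over $U\cup V$. Induction on the size of an affine covering gives descent over all separated opens of $X$. Since opens of affine schemes are separated, a second such induction gives descent over $X$.

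For (iii) and ideals $J\subseteq J'$ of $A$, let $G(J,J')$ be the fibre of
\[
K(A/J,A/J')\to K(X'\otimes_AA/J,\,X'\otimes_AA/J').
\]
We must show that the middle term of the fibre sequence of towers
\[
G(0,(a^n))\to G(0,I^n)\to G((a^n),I^n)
\]
is pro-zero. The left term is pro-zero by the first hypothesis. For $n\ge m$ the transition map of the right term factors as
\[
G((a^n),I^n)\to G((a^m),(a^m)+I^n)\to G((a^m),I^m).
\]
Since $I^m=(a^m)+I^m$, the second arrow is a transition map of the tower $G((a^m),(a^m)+I^\bullet)$, which is pro-zero by the second hypothesis. So, given $m$ and $i$, it vanishes on $\pi_i$ for large $n$. Hence the right term is pro-zero as well.
\end{proof}

\subsection{Descent inside products of projective lines}

\begin{prop}\label{prop:lines}
Let $X$ be a noetherian scheme, $a\in\Gamma(X,\sO_X)$ and $r\ge1$. Let $W\subseteq X\times(\P^1)^r$ be a closed subscheme such that $W\to X$ is an isomorphism over $D(a)$. Then $W\to X$ satisfies descent along $(a)$.
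\end{prop}

\begin{proof}
\noindent{\it The case $r=1$.}
By Lemma~\ref{lem:formal}(ii) we may take $X=\Spec A$. Let $\sA$ be the category of the free modules $A^p$, $p\ge0$, and let $\Phi\colon\sA\to\sB(W)$ be the pullback functor. We check the hypotheses of Theorem~\ref{thm:exc}. Each of them persists when $N$ is increased, so we may treat them separately.

Condition (a) holds because $A$ is noetherian and by Lemma~\ref{lem:thick}(i).

The map $A\to H^0(W,\sO_W)$ is a map of finitely generated $A$-modules which becomes bijective after inverting $a$. So its kernel and cokernel are killed by some $a^N$. Applying this to each entry of a matrix gives (b).

The canonical surjection $e\colon\sO_W^2\to\sO_W(1)$ splits over the preimage of $D(a)$, because this preimage is affine. Clearing denominators, we find $s\colon\sO_W(1)\to\sO_W^2$ with $es=a^N\id$ for some $N$. Thus (c) holds for $\sO_W(1)$. It holds trivially for $\sO_W$, and hence with the same $N$ for all sums of these two objects.

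Theorem~\ref{thm:exc} and Lemma~\ref{lem:thick}(ii) now show that the two maps
\[
K(\sA,\sA/a^n)\to K(\sB(W),\sB(W)/a^n)\to K(\sB(W),\sB(W/a^n))
\]
are pro-equivalences. By Proposition~\ref{prop:tilt} their composite is the pullback map $K(A,A/a^n)\to K(W,W/a^n)$.

\smallskip
\noindent{\it The case $r>1$.}
Let $W'$ be the schematic image of $W$ in $X\times(\P^1)^{r-1}$, so that $W$ is a closed subscheme of $W'\times\P^1$. Over $D(a)$ the scheme $W$ is the graph of a morphism $D(a)\to(\P^1)^r$, and therefore $W'$ is the graph of its first $r-1$ components. So both $W\to W'$ and $W'\to X$ are isomorphisms over $D(a)$. They satisfy descent along $(a)$ by the case $r=1$ and by induction, respectively. We conclude by Lemma~\ref{lem:formal}(i).
\end{proof}

\subsection{Reduction to products of projective lines}
We need Chow's lemma with $(\P^1)^r$ in place of projective space.

\begin{lem}\label{lem:chow}
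Let $X=\Spec A$ be noetherian, let $I\subseteq A$ be an ideal which is not nilpotent, and let $f\colon\tilde X\to X$ be proper and an isomorphism over $U=X\setminus V(I)$. Then there are a non-nilpotent element $a\in I$, an integer $r\ge1$ and a closed subscheme $W\subseteq\tilde X\times(\P^1)^r$ such that
\begin{itemize}
\item[(i)] $W\to\tilde X$ is an isomorphism over $f^{-1}D(a)$, and
\item[(ii)] the induced morphism $h\colon W\to X\times(\P^1)^r$ is a closed immersion.
\end{itemize}
\end{lem}

\begin{proof}
Identify the non-empty scheme $U$ with $f^{-1}(U)$. Let $\eta$ be the generic point of an irreducible component of $U$, and let $S$ be its closure in $\tilde X$. Cover $S$ by finitely many affine opens $V_j\subseteq\tilde X$ which contain $\eta$. As $S\cap U$ is a neighbourhood of $\eta$ in $U$, there is an $a\in I$ with
\[
\eta\in D(a)\subseteq S\cap\bigcap\nolimits_jV_j .
\]
In particular $a$ is not nilpotent. Choose morphisms $g_j\colon V_j\to\A^{r_j}$, with $r_j\ge1$, such that $(f,g_j)\colon V_j\to X\times\A^{r_j}$ is a closed immersion. Put $P_j=(\P^1)^{r_j}\supseteq\A^{r_j}$ and $P=\prod_jP_j$. Let $W$ be the schematic image of the morphism
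\[
\gamma\colon D(a)\to\tilde X\times P
\]
given by the inclusion and the $g_j$. Its formation commutes with restriction to opens of $\tilde X\times P$. Since $\gamma$ is a closed immersion into $D(a)\times P$, we obtain (i).

Let $\Omega_j\subseteq P$ be the preimage of $\A^{r_j}\subseteq P_j$. Let $Z_j\subseteq V_j\times P$ be the closed subscheme on which the projection to $P_j$ agrees with $g_j$. By the choice of $g_j$, the morphism $Z_j\to X\times\Omega_j$ is a closed immersion. As $f$ is separated, $Z_j$ is then also a closed subscheme of $\tilde X\times\Omega_j$. Now $\gamma$ factors through $Z_j$. If $W_j$ denotes its schematic image in $Z_j$, we thus have
\[
W\cap(V_j\times P)=W_j=W\cap(\tilde X\times\Omega_j).
\]
The first equality shows that the $W_j$ cover $W$, since $W$ lies over $S$ as a set. The second shows that $h$ is a closed immersion over each $X\times\Omega_j$. These opens cover the image of $h$, which is closed because $h$ is proper. This proves (ii).
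\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be the ideal of $Y$. We have to show that $f$ satisfies descent along $I$, and by Lemma~\ref{lem:formal}(ii) we may take $X=\Spec A$.

Suppose that descent fails. Choose an ideal $J\subseteq A$ which is maximal with the property that descent along $I$ fails for the base change of $f$ to $A/J$. Abstract blow-up squares are stable under base change, so we may replace $A$ by $A/J$. Then descent fails over $A$, but holds over the quotient of $A$ by any non-zero ideal.

The ideal $I$ is not nilpotent, for otherwise $K(X,Y_n)$ and $K(\tilde X,E_n)$ would both vanish for large $n$. Choose $a$ and $W$ as in Lemma~\ref{lem:chow}. By Proposition~\ref{prop:lines} both $W\to\tilde X$ and $W\to X$ satisfy descent along $(a)$. Hence so does $f$, by Lemma~\ref{lem:formal}(i). For every $m$ we have $a^m\neq0$, so the base change of $f$ to $A/a^m$ satisfies descent along $I$. By Lemma~\ref{lem:formal}(iii), $f$ satisfies descent along $I$. This contradiction proves the theorem.
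\end{proof}

\begin{rmk}
It is noted in \cite[Rem.~4.5]{KST} that the square in Theorem~\ref{thm:main} is homotopy cartesian in a slightly stronger sense, because the fibres $F_n$ of $K(X,Y_n)\to K(\tilde X,E_n)$ are bounded below uniformly in $n$. This follows from what we have proved. The non-positive $K$-groups of rings are nil-invariant. So the induction in the proof of Lemma~\ref{lem:formal}(ii) shows that $K(Y_n,Y)$ and $K(E_n,E)$ are bounded below uniformly in $n$. Hence there is an $i_0$ such that $\pi_iF_n\to\pi_iF_1$ is bijective for all $i\le i_0$ and all $n$. As the tower $(\pi_iF_n)$ is pro-zero, these groups vanish.
\end{rmk}

\end{document}
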